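\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\CA}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\CL}{\mathcal L}
\newcommand{\bG}{\overline G}
\newcommand{\hH}{\widehat H}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fS}{\mathfrak S}
\newcommand{\s}[1]{\mathrm{#1}}
\newcommand{\ON}{\mathrm{O'N}}
\newcommand{\Tits}{{}^2\mathrm{F}_4(2)'}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}

\title[Endotrivial modules and sporadic composition factors]{Endotrivial modules for finite groups with a sporadic composition factor}
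\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20C20; Secondary 20C34}

\begin{document}

\begin{abstract}
We determine the endotrivial modules in characteristic $p$ for every finite group with a sporadic composition factor of order divisible by $p$. In particular we find exactly which endotrivial modules come from the group by restriction to a Sylow subgroup, and we correct the torsion-free rank for the Monster in characteristic $7$. The passage from simple to arbitrary groups rests on a reduction theorem, which determines the endotrivial modules for every finite group $G$ of $p$-rank at least two such that $G/O_{p'}(G)$ is not almost simple.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p$, and let $G$ be a finite group with a non-trivial Sylow $p$-subgroup $P$. A finitely generated $kG$-module $M$ is \emph{endotrivial} if $\End_k(M)$ is the direct sum of $k$ and a projective module. Up to projective summands, these modules form an abelian group $T(G)$ under tensor product. Since $T(P)$ is known \cite{CT}, the problem is to find the kernel $K(G)$ and the image $I(G)$ of restriction $T(G)\to T(P)$. The kernel contains the group $X(G)$ of one-dimensional modules. The image contains the class $\Omega$ of $\Omega(k)$, and lies in the group $T(P)^G$ of $G$-stable classes.

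Lassueur and Mazza \cite{LM} studied $T(G)$ for the sporadic simple groups and their covers. They computed the rank of $I(G)$ and, in many cases, $K(G)$. Grodal \cite{Gr} gave a local description of $K(G)$ and treated the Monster. Craven \cite{Cr} then completed the computation of $K(G)$, including the action of outer automorphisms. Two problems remain. These results describe $T(G)$ only as an abstract group: they do not identify $I(G)$, and so give no generators when the rank exceeds one (see \cite{CMT3} for this problem in general). They also concern only groups which are close to being simple. We solve both problems.

The case of cyclic $P$ is settled for all groups in \cite{MT}, so we assume throughout that $G$ has $p$-rank at least $2$. As in \cite{LM}, the Tits group counts as sporadic. We put
\[
\bG=G/O_{p'}(G),\qquad G_0=\langle N_G(Q)\mid 1<Q\le P\rangle .
\]
Call an elementary abelian $p$-subgroup \emph{isolated} if it has rank $2$ and lies in none of rank $3$. Let $\CC(G)$ be the set of conjugacy classes of isolated subgroups together with, if $G$ has $p$-rank at least $3$, one more class formed by all other elementary abelian $p$-subgroups of rank at least $2$. Put $n_G=|\CC(G)|$. The \emph{type} of an endotrivial module $M$ is the function $\tau\colon\CC(G)\to\Z$ such that $M$ restricts stably to $\Omega^{\tau(E)}(k)$ on $E$. For odd $p$, the type identifies $T(P)^G$ with
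\[
\Lambda_G=\{\tau\in\Z^{n_G}\mid \tau_i\equiv\tau_j \ (\mathrm{mod}\ 2p)\text{ for all }i,j\}.
\]
In that case $T(G)\cong K(G)\oplus I(G)$, and $K(G)$ is the torsion subgroup.

\begin{thm}\label{thm:main}
Let $G$ be a finite group of $p$-rank at least $2$ which has a sporadic composition factor of order divisible by $p$.
\begin{enumerate}
\item If $p=2$, then $T(G)=X(G)\oplus\langle\Omega\rangle$, unless $\bG\cong\s M_{11}$, in which case there is a further summand $\Z/2$.
\item If $p$ is odd, then $I(G)=\Lambda_G$, except in case \textup{(W)} of Theorem~\ref{thm:red} and in the cases of Table~\ref{tbl:free}, where a basis of $I(G)$ is given.
\item If $p$ is odd, then restriction identifies $K(G)$ with $X(G_0)$, except in the cases of Table~\ref{tbl:tors}, where $G=G_0$ and $K(G)/X(G)$ is given.
\end{enumerate}
\end{thm}

Among the sporadic simple groups, restriction $T(G)\to T(P)^G$ thus fails to be surjective exactly for
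\[
(\s M_{24},3),\ (\s{He},3),\ (\s{Co}_1,5),\ (\s{He},7),\ (\ON,7),\ (\s{Fi}_{24}',7),\ (\s M,7),\ (\s M,13).
\]
For the Monster in characteristic $7$ we obtain $T(\s M)\cong\Z^2$. This corrects the rank $1$ stated in \cite[Proposition 5.3]{LM}. We also find that $3.\ON$ contradicts the principal block conjecture of \cite{CMT3}.

Our second result makes no assumption on composition factors.

\begin{thm}\label{thm:red}
Let $G$ be a finite group of $p$-rank at least $2$ such that $\bG$ is not almost simple. Then $K(G)=X(G)$. Moreover $I(G)=T(P)^G$, unless $p$ is odd and
\begin{itemize}
\item[(W)] $F^*(\bG)$ is a direct product of $p$ copies of a non-abelian simple group $L$ with cyclic Sylow $p$-subgroups, $P$ permutes the factors transitively, and $p^2\nmid|\bG:F^*(\bG)|$.
\end{itemize}
In case \textup{(W)} we have $n_G=2$, and $I(G)$ has basis $(1,1)$, $(0,2pe)$, where $e=|N_L(C):C_L(C)|$ for a subgroup $C\le L$ of order $p$.
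\end{thm}

The groups left open by these theorems are those for which $\bG$ is almost simple with alternating or Lie type socle. We do not treat them.

Our main tool is a parametrisation of $T(G)$ by characters of local subgroups. It extends the normaliser formula of \cite[Theorem D]{Gr} from $K(G)$ to $T(G)$, and we derive it from Balmer's descent theorem \cite{Ba}. A general description of $I(G)$ by homotopy theory is due to Barthel, Grodal and Hunt \cite{BGH}, as announced in \cite{Gr}. We have not been able to consult their work. As we recall it, it describes the lifting obstruction in local terms, shows that it vanishes for $p=2$, and uses $\SL_3(p)\to\s L_3(p)$ to give the first counterexamples to the conjectures of \cite{CMT3}. We therefore claim no priority for the method of Section~\ref{sec:lift}, but we prove all that we use. Our treatment of $O_{p'}(G)$ follows Lassueur and Th\'evenaz \cite{LT}. For simple endotrivial modules, a reduction to quasi-simple groups was given by Robinson \cite{Ro}. The values of $K(G)$ for quasi-simple $G$ are taken from \cite{LM,Cr}.

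Section~\ref{sec:back} recalls known results, Section~\ref{sec:lift} gives the local description, and Section~\ref{sec:red} proves Theorem~\ref{thm:red}. The three parts of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:two}, \ref{sec:free} and~\ref{sec:tors}. The tables are in Section~\ref{sec:tables}.

\section{Endotrivial modules: background results}\label{sec:back}

We write $O^{p'}(H)$ for the subgroup generated by the $p$-elements of $H$. Every character in $X(H)$ is trivial on it. The group $G$ has a strongly $p$-embedded subgroup if and only if $G_0\ne G$. Since $P$ has rank at least $2$, we have $O_{p'}(G)\le G_0$, so this condition depends only on $\bG$. The same is true of $\CC(G)$ and $T(P)^G$, and inflation shows that $I(\bG)\subseteq I(G)$.

\begin{lemma}[see {\cite[Lemmas 2.4 and 2.8]{LM}}]\label{lem:basic}
\
\begin{enumerate}
\item Restriction from $T(G)$ to $T(N_G(P))$ is injective, and restriction to $T(G_0)$ is bijective.
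\item If $O_p(G)\ne1$, then $K(G)=X(G)$.
\item The group $T(G)$ has torsion-free rank $n_G$.
\end{enumerate}
\end{lemma}

\begin{thm}[\cite{CT}]\label{thm:CT}
Let $D$ be a $p$-group of rank at least $2$ which is not semi-dihedral. Then a class in $T(D)$ is determined by its type. For odd $p$, the types which occur are the elements of $\Lambda_D$. If $D$ is instead cyclic of odd order, then $T(D)=\langle\Omega\rangle\cong\Z/2$ is detected on the subgroup of order $p$.
\end{thm}

Applying this to the groups $P\cap{}^gP$ gives the identification $T(P)^G=\Lambda_G$ for odd $p$.

\begin{thm}[\cite{CMT1,NR}]\label{thm:NR}
If $G=O_{p'}(G)P$, then every indecomposable endotrivial $kG$-module is the tensor product of a one-dimensional module and a module inflated from $P$.
\end{thm}

For $x\in G/P$, let $P_x$ be the stabiliser of $x$. For a $kP$-module $W$, let $W_x=x\otimes W$ be the corresponding $kP_x$-summand of $\Ind_P^GW$.

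\begin{thm}[{\cite[Theorem 1.4]{Ba}}]\label{thm:balmer}
Suppose given a $G$-equivariant family of stable isomorphisms $\sigma_{yx}\colon W_x\to W_y$ over $P_x\cap P_y$, such that $\sigma_{xx}=1$ and $\sigma_{zy}\sigma_{yx}=\sigma_{zx}$ stably over $P_x\cap P_y\cap P_z$. Then there are a $kG$-module $M$ and a $G$-equivariant family of stable isomorphisms $f_x\colon M\to W_x$ over $P_x$, such that $\sigma_{yx}f_x=f_y$.
\end{thm}

Here $M$ is stably a summand of $\Ind_P^GW$, so it can be taken finitely generated if $W$ is.

Let $\CA(G)$ be the poset of non-trivial elementary abelian $p$-subgroups of $G$. Its order complex is contractible if $G$ is a $p$-group, by Quillen's contraction through the centre.

\begin{thm}[\cite{Sy,TW}]\label{thm:sym}
The orbit space $|\CA(G)|/G$ is contractible.
\end{thm}

Notation for groups and conjugacy classes is that of \cite{At}. Centralisers, ranks and multipliers of sporadic groups are taken from \cite{At} and \cite[Tables 5.3 and 5.6.1]{GLS3}, and maximal subgroups from \cite{Wi}.

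\section{Lifting endotrivial modules from a Sylow subgroup}\label{sec:lift}

\subsection{A local description of $T(G)$}

Fix $\tau\colon\CC(G)\to\Z$, with even values if $p$ is odd. For $E<F$ in $\CA(G)$, let $U_{E,F}$ be the Tate cohomology group $\hH^{\tau(F)}(E,k)$ if $|E|=p$, and let $U_{E,F}=k$ otherwise.

\begin{defn}
A \emph{$\tau$-bundle} $\CL$ on a subgroup $H\le G$ is an $H$-equivariant family of lines $\CL_E$, for $E\in\CA(H)$, with an $H$-equivariant family of isomorphisms
\[
r_{F,E}\colon\CL_F\to\CL_E\otimes U_{E,F}\qquad(E<F)
\]
such that $r_{F',E}=r_{F,E}\,r_{F',F}$ whenever $E<F<F'$.
\end{defn}

An endotrivial module $M$ of type $\tau$ gives a $\tau$-bundle $\CL(M)$, functorially for stable isomorphisms. We put $\CL(M)_E=\hH^0(E,M)$ if $|E|=p$, and $\CL(M)_E=\hH^{\tau(E)}(E,M)$ otherwise. The latter space is spanned by a stable isomorphism $\Omega^{\tau(E)}(k)\to M$, so it restricts isomorphically to every non-trivial subgroup of $E$. The maps $r_{F,E}$ are these restrictions, followed if $|E|=p$ by the inverse of the cup product isomorphism $\hH^0(E,M)\otimes U_{E,F}\to\hH^{\tau(F)}(E,M)$.

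\begin{prop}\label{prop:glue}
Let $[W]\in T(P)^G$ have type $\tau$, and let $\CL$ be a $\tau$-bundle on $G$. Then some endotrivial $kG$-module $M$ restricts stably to $W$ and satisfies $\CL(M)\cong\CL$.
\end{prop}

\begin{proof}
Let $\CL',\CL''$ be $\tau$-bundles on a non-trivial $p$-group $D$. The lines $\Hom_k(\CL'_E,\CL''_E)$ form a local system on the contractible complex $|\CA(D)|$. Its sections form a line, on which $D$ must act trivially. Hence $\CL'\cong\CL''$, and the isomorphism is unique up to a scalar.

Choose an isomorphism $\CL(W)\to\CL|_P$, and transport it by $G$ to isomorphisms $\varphi_x\colon\CL(W_x)\to\CL|_{P_x}$. Suppose that $D=P_x\cap P_y\neq1$. The modules $W_x$ and $W_y$ are stably isomorphic over $D$, and their stable endomorphism ring is $\hH^0(D,k)=k$. By the first paragraph there is a unique stable isomorphism $\sigma_{yx}$ over $D$ with $\varphi_y\CL(\sigma_{yx})=\varphi_x$. If $D=1$, put $\sigma_{yx}=0$.

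By uniqueness, the hypotheses of Theorem~\ref{thm:balmer} hold. The resulting module $M$ is endotrivial, because its restriction to $P$ is. The isomorphisms $\varphi_x\CL(f_x)$ are equivariant and agree on overlaps, so they define an isomorphism $\CL(M)\cong\CL$.
\end{proof}

\begin{cor}\label{cor:two}
If $p=2$, then $I(G)=T(P)^G$.
\end{cor}

\begin{proof}
Each $U_{E,F}$ has a canonical generator, so the constant family $k$ is a $\tau$-bundle for every $\tau$.
\end{proof}

Now let $p$ be odd. If $|Q|=p$, let $\omega_Q$ be the character of $N_G(Q)$ on $H^2(Q,k)$. It has kernel $C_G(Q)$, and $\omega_Q^p=\omega_Q$.

\begin{defn}
A \emph{system of weight} $a\colon\CC(G)\to\Z$ is a conjugation invariant family of characters $\chi_E\in X(N_G(E))$, for $E\in\CA(G)$, with the following property. If $E<F$, then on $N_G(E)\cap N_G(F)$ we have
\[
\chi_F=\chi_E\,\omega_E^{a(F)}\ \text{ if }|E|=p,\qquad \chi_F=\chi_E\ \text{ otherwise.}
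\]
\end{defn}

\begin{thm}\label{thm:local}
Let $p$ be odd. Sending $M$ to the characters afforded by the lines $\CL(M)_E$ gives a bijection from the classes in $T(G)$ of type $2pa$ to the systems of weight $a$. A system is determined by $a$ and $\chi_Z$, where $Z=\Omega_1(Z(P))$.
\end{thm}

\begin{proof}
The characters form a system, since $\hH^{2pa(F)}(Q,k)$ affords $\omega_Q^{a(F)}$ when $|Q|=p$. They are multiplicative in $M$, by the cup product. Suppose that $a=0$. Then $M\in K(G)$, and $M$ restricts stably to a one-dimensional $kN_G(P)$-module. This module is $\hH^0(Z,M)$, so it is the restriction of $\chi_Z$. By Lemma~\ref{lem:basic}(1), the class of $M$ is trivial if $\chi_Z=1$. Hence a class is determined by $a$ and $\chi_Z$.

Conversely, given a system, choose an equivariant family of lines $\CL_E$ affording the $\chi_E$. The compatibility conditions allow us to choose equivariant isomorphisms $r_{F,E}$, one orbit of pairs at a time. The scalars $r_{F,E}\,r_{F',F}\,r_{F',E}^{-1}$ form a $G$-invariant $2$-cocycle on $|\CA(G)|$, that is, a cellular $2$-cocycle on $|\CA(G)|/G$ with values in $k^\times$. It is a coboundary by Theorem~\ref{thm:sym}. After rescaling the $r_{F,E}$ we therefore have a $2pa$-bundle. As $2pa\in\Lambda_G$, Proposition~\ref{prop:glue} applies.
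\end{proof}

Let $\Gamma(G)\le\Z^{n_G}$ be the group of weights of systems. It contains $(1,\dots,1)$, which comes from $\Omega^{2p}(k)$, and
\begin{equation}\label{eq:I}
I(G)=\Z(1,\dots,1)+2p\,\Gamma(G),\qquad \Lambda_G/I(G)\cong\Z^{n_G}/\Gamma(G).
\end{equation}

\subsection{Isolated subgroups}

In this subsection we assume that $n_G\ge2$. Every isolated subgroup $E\le P$ contains $Z=\Omega_1(Z(P))$. If $E=Z$, then $n_G=1$. Hence $|Z|=p$, and we write $E=Z\times Q$. We call $E$ \emph{radical} if $N_G(E)$ induces on $E$ a group containing $\SL_2(p)$.

\begin{lemma}\label{lem:iso}
Let $p$ be any prime, and let $E=Z\times Q\le P$ be isolated.
\begin{enumerate}
\item The subgroups of order $p$ of $E$ other than $Z$ are conjugate in $N_P(E)$.
\item If $E$ is not radical, then $N_G(E)\le N_G(Z)$, and $C_G(Q)$ has a Sylow $p$-subgroup $T$ with $E=\Omega_1(T)\le Z(T)$. In particular $Q$ is not conjugate to $Z$.
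\item If $P$ has a normal elementary abelian subgroup $V\ne E$ of rank $2$, then $C_P(E)=Q\times R$, where $Z$ is the only subgroup of order $p$ of $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $C_P(E)<P$ and $\Omega_1(C_P(E))=E$. Hence $N_P(E)>C_P(E)$, which gives (1).

A subgroup of $\GL_2(p)$ with two Sylow subgroups of order $p$ contains $\SL_2(p)$. So if $E$ is not radical, then $N_G(E)$ normalises $Z$ and induces no transvection fixing $Q$. Let $T$ be a Sylow $p$-subgroup of $C_G(Q)$ containing $E$. If $E$ were not central in $T$, the argument for (1) would give such a transvection. This proves (2).

In (3), the group $Q$ does not centralise $V$, and $|P:C_P(V)|=p$. Take $R=C_P(EV)$.
\end{proof}

Let $p$ be odd, and put $N=N_G(Z)$ and $\omega=\omega_Z$. For each class $c$ of isolated subgroups choose a member $E=Z\times Q\le P$, and define a subgroup of $N$ by
\[
R_c=\begin{cases}O^{p'}(N_G(E))\cap N&\text{if $E$ is radical,}\\
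O^{p'}(N_G(Q))\cap N_G(E)&\text{otherwise.}\end{cases}
\]
Put $e_c=|\omega(R_c)|$. In the radical case $e_c=p-1$. Let $\Gamma_0(G)\le\Z^{n_G}$ be generated by $(1,\dots,1)$ and the vectors $e_c\delta_c$, where $\delta_c$ is the characteristic function of $c$.

\begin{prop}\label{prop:crit}
For $\chi\in X(N)$ and $a\in\Z^{n_G}$, consider the condition
\begin{equation}\label{eq:crit}
\chi\,\omega^{a(c)}\text{ is trivial on }R_c\text{ for every isolated class }c.
\end{equation}
\begin{enumerate}
\item In any system of weight $a$, the character $\chi_Z$ satisfies \eqref{eq:crit}.
\item If $G$ has $p$-rank $2$ and \eqref{eq:crit} holds, then there is a system of weight $a$ with $\chi_Z=\chi$.
\item We have $\Gamma_0(G)\le\Gamma(G)$.
\item If $G$ has $p$-rank $2$ and the kernel of $\omega$ on each $R_c$ is a $p$-group, then
\[
|\Z^{n_G}:\Gamma(G)|=\frac{|K(G)|\prod_ce_c}{|X(N)|}.
\]
\end{enumerate}
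\end{prop}

\begin{proof}
(1) On $R_c$, the character $\chi_Z\omega^{a(c)}$ agrees with $\chi_E$. In the radical case $\chi_E$ is trivial on $O^{p'}(N_G(E))$. Otherwise it agrees on $R_c$ with $\chi_Q\omega_Q^{a(c)}$, which is trivial on $O^{p'}(N_G(Q))$.

(2) Put $\chi_Z=\chi$. If $E$ is radical, then $N_G(E)=O^{p'}(N_G(E))\,(N_G(E)\cap N)$. By \eqref{eq:crit}, the restriction of $\chi\omega^{a(c)}$ to the second factor extends to a character $\chi_E$ of $N_G(E)$. Every subgroup of order $p$ of $E$ is $N_G(E)$-conjugate to $Z$, so all conditions involving $E$ hold.

If $E$ is not radical, let $\chi_E$ be the restriction of $\chi\omega^{a(c)}$. By Lemma~\ref{lem:iso}(2), every member of $\CA(G)$ properly containing $Q$ is conjugate to $E$ under $O^{p'}(N_G(Q))$, and
\[
N_G(Q)=O^{p'}(N_G(Q))\,(N_G(Q)\cap N_G(E)).
\]
By \eqref{eq:crit}, the character $\chi_E\omega_Q^{-a(c)}$ of the second factor extends to a character $\chi_Q$ of $N_G(Q)$. Transporting these characters by conjugation gives a system.

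(3) Take $\chi=1$ and $a=e_c\delta_c$. Carry out the construction in (2), and give all remaining subgroups the trivial character. No non-isolated subgroup of rank at least $2$ contains a conjugate of one of the subgroups $Q$ above, so this is a system.

(4) Here $X(R_c)$ is cyclic of order $e_c$, generated by $\omega$. By (1), (2) and Theorem~\ref{thm:local}, restriction $X(N)\to\prod_cX(R_c)$ has kernel isomorphic to $K(G)$. Its image has preimage $\Gamma(G)$ under the surjection $a\mapsto(\omega^{-a(c)})_c$.
\end{proof}

\section{Extensions and the reduction to almost simple groups}\label{sec:red}

\subsection{Normal subgroups}

Choose a central extension $\widehat G$ of $\bG$ by a $p'$-group $B$ such that transgression $\Hom(B,k^\times)\to H^2(\bG,k^\times)$ is bijective. Let $Y$ be the kernel of inflation $H^2(\bG,k^\times)\to H^2(G,k^\times)$, and put
\[
m=m(G)=|Y|.
\]
Let $G^\flat$ be the quotient of $\widehat G$ by the common kernel of the characters of $B$ which correspond to $Y$. It is a central extension of $\bG$ of degree $m$, and the kernel of inflation from $\bG$ to $G^\flat$ is again $Y$. If $\bG$ is a simple group $L$ or has the form $L.2$, then the derived subgroup of $G^\flat$ is a covering group $m.L$. The next statement is a variant of \cite[Theorem 1.1]{LT}.

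\begin{prop}\label{prop:flat}
If $G=G_0$, then $T(G)/X(G)\cong T(G^\flat)/X(G^\flat)$, compatibly with restriction to $P$. Corresponding indecomposable modules afford the same projective representation of $\bG$.
\end{prop}

\begin{proof}
Put $O=O_{p'}(G)$, and let $M$ be indecomposable and endotrivial. By Theorem~\ref{thm:NR}, the group $O$ acts by a linear character $\lambda$ on the non-projective summand of $M|_{OP}$. It then acts by $\lambda$ on the non-projective summand of $M|_{OQ}$, for each $1<Q\le P$. Hence $\lambda$ is invariant under each $N_G(Q)$, and so under $G$. The $\lambda$-isotypic component of $M$ is therefore a direct summand, and equals $M$.

Thus $M$ gives a projective representation of $\bG$. A projective representation of $\bG$ lifts to $G$ if and only if its class lies in $Y$, and the lift is unique up to $X(G)$. Over $P$ it always lifts uniquely. So $T(G)/X(G)$ is the group of indecomposable projective representations of $\bG$ with class in $Y$ which are endotrivial on $P$. The same description applies to $G^\flat$, and it respects tensor products.
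\end{proof}

\begin{lemma}\label{lem:normal}
Let $H$ be a normal subgroup of $G$ of order divisible by $p$. If $[M]\in K(G)$ is stably trivial on $H$, then $[M]\in X(G)$.
\end{lemma}

\begin{proof}
The group $G$ acts on the line $\hH^0(H,M)$ by a character $\mu$. Restriction to $\hH^0(P\cap H,M)$ is an isomorphism of $kN_G(P)$-modules. The target is the one-dimensional module to which $M$ restricts stably on $N_G(P)$. Hence $[M]=[\mu]$ by Lemma~\ref{lem:basic}(1).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:red}}

Either $O_p(\bG)\ne1$, or $F=F^*(\bG)$ is a direct product of $n\ge2$ non-abelian simple groups of order divisible by $p$. In both cases $G=G_0$. This is clear in the first case. In the second, each factor centralises a non-trivial subgroup of $P$, and $\bG=FN_{\bG}(P\cap F)$. By Proposition~\ref{prop:flat} we may assume that $O_{p'}(G)$ is central.

\textbf{The kernel.} If $O_p(\bG)\ne1$, then $O_p(G)\ne1$ and Lemma~\ref{lem:basic}(2) applies. Otherwise let $H_1,H_2$ be distinct components of $G$, let $H$ be the product of all the components, and let $[M]\in K(G)$. The group $H_1(P\cap H_2)$ has a non-trivial normal $p$-subgroup, so $M$ is stably one-dimensional on it. Thus $M$ is stably trivial on the perfect group $H_1$. By Lemma~\ref{lem:normal} it is stably trivial on the perfect group $H$, and then $[M]\in X(G)$. The same argument gives $K(H)=0$.

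\textbf{The image when $O_p(\bG)\ne1$.} By Corollary~\ref{cor:two} we may assume, here and below, that $p$ is odd and $n_G\ge2$. Put $V=\Omega_1(Z(O_p(G)))$, and let $E=Z\times Q\le P$ be isolated, with $E\ne V$. Then $Z\le V$ and $C_V(Q)=C_V(E)=E\cap V=Z$. So $N_G(E)$ and $N_G(Q)$ both normalise $Z$. Hence $E$ is not radical, and $e_c=1$ for its class $c$. It follows that $\Gamma_0(G)=\Z^{n_G}$, and $I(G)=\Lambda_G$.

\textbf{The image when $O_p(\bG)=1$.} We first work in $\bG$. Since $|Z|=p$, we have $Z\le F$, and $P$ permutes the $n$ factors transitively. In particular $n\ge p\ge3$.

Let $E=Z\times Q$ be isolated, chosen so that $C_P(E)$ is a Sylow subgroup of $C_{\bG}(E)$. For each $Q$-orbit of factors, $Q$ centralises an element of order $p$ of $P$ in their product, and this element must lie in $E$. As $n\ge3$, it follows that $Q\not\le F$. Then $E\cap F=Z$, there is one orbit, and $n=p$. Also $E$ is not radical, and $D=C_F(Q)$ is a diagonal subgroup isomorphic to a factor $L$.

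The group $P\cap F$ contains a normal subgroup of $P$ which is elementary abelian of rank $2$. By Lemma~\ref{lem:iso}, the Sylow $p$-subgroups of $C_{\bG}(Q)/Q$ are cyclic, and hence so are those of $L$. A group with cyclic Sylow $p$-subgroups and a non-trivial $p$-quotient is $p$-nilpotent. Since $D$ is not $p$-nilpotent, the index of $DQ$ in $C_{\bG}(Q)$ is prime to $p$. Thus
\[
O^{p'}(N_{\bG}(Q))=Q\times D,
\]
and $e_c=e$ for the class $c$ of $E$.

All complements to $F$ in $FQ$ are conjugate, because $Q$ permutes the factors regularly. So $N_{\bG}(FQ)=FN_{\bG}(Q)$. Therefore $FQ/F$ is self-normalising in the $p$-group $FP/F$, and equals it. This proves (W), and also shows that $c$ is the only isolated class.

Conversely, suppose that (W) holds. Then $P\cap F$ is an induced module for $P/(P\cap F)$, so $P$ splits over it. The centraliser of a complement has $p$-rank $2$, while $P$ has rank at least $p$. Hence $n_G=2$.

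We return to $G$. By Proposition~\ref{prop:crit}(3), applied to $\bG$, it remains to show that $e$ divides $a(c)$ for every weight $a\in\Gamma(G)$ which vanishes on the non-isolated class. Let $M$ be a corresponding module. The centre of a Sylow $p$-subgroup of $H$ has rank $p\geq3$, so $M$ has type $0$ on $H$. As $K(H)=0$, the character $\chi_Z$ is trivial on $N_H(Z)$. Let $\widetilde D$ be the derived subgroup of the preimage of $D$ in $G$. It is quasi-simple and lies in $H\cap O^{p'}(N_G(Q))$. By Proposition~\ref{prop:crit}(1), the character $\omega^{a(c)}$ is trivial on $N_{\widetilde D}(Z)$. So $e$ divides $a(c)$. \qed

\section{Endotrivial modules in characteristic $2$}\label{sec:two}

\begin{prop}\label{prop:two}
If $p=2$ and $G$ has a sporadic composition factor $L$, then $n_G=1$.
\end{prop}

\begin{proof}
We may assume that $O_{2'}(G)=1$. A Sylow $2$-subgroup of $L$ is a section of $P$. So if $P$ has maximal class, then it is semi-dihedral and has one class of four-subgroups. Assume then that $P$ does not have maximal class, and suppose that $n_G\ge2$.

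The group $P$ has a normal four-subgroup $V$, which is not isolated if $P$ has rank at least $3$. So there is an isolated subgroup $E=Z\times\langle t\rangle$ not conjugate to $V$. Choose it with $C_P(E)$ a Sylow subgroup of $C_G(E)$, and write $C_P(E)=\langle t\rangle\times R$ as in Lemma~\ref{lem:iso}(3). If $|R|=2$, then $P$ has maximal class by Suzuki's lemma. Hence $|R|>2$, and $Z$ is characteristic in $C_P(E)$. By the Frattini argument $E$ is not radical. Lemma~\ref{lem:iso}(2) now gives
\begin{equation}\label{eq:cent}
C_G(t)\text{ contains neither }D_8\text{ nor }2^3.
\end{equation}

If $A\cong2^3$ were normal in $P$, then $C_A(t)$ would have order at least $4$ and so equal $E$. This would give $t\in A$, contrary to \eqref{eq:cent}. By MacWilliams' theorem \cite{MW}, every section of $P$ therefore has rank at most $4$. So $G$ has at most two components, and the non-abelian composition factors of $G/C_G(O_2(G))$ are sections of $\GL_4(2)$. No sporadic group is such a section. As outer automorphism groups of simple groups are solvable, $L=J/Z(J)$ for a component $J$.

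If $J$ has a second conjugate, then $L$ has $2$-rank $2$, so $J\cong\s M_{11}$. An involution interchanging the two conjugates would centralise a copy of $\s M_{11}$, contrary to \eqref{eq:cent}. So $t$ normalises $J$.

For a sporadic group of $2$-rank at most $4$, the centraliser of every automorphism of order at most $2$ contains $D_8$ or $2^3$, by inspection of \cite[Table 5.3]{GLS3}. Hence $Z(J)\ne1$, and $L$ is one of $\s M_{12}$, $\s M_{22}$, $\s J_2$, $\s{HS}$. Both $2.\s M_{22}$ and $2.\s{HS}$ have $2$-rank $5$, so $J$ is $2.\s M_{12}$ or $2.\s J_2$, and $J$ is normal in $G$.

The group $(P\cap J)/Z(J)$ is neither cyclic nor of maximal class, so it contains a four-group normalised by $P$. Each involution in this four-group centralises a subgroup of index at most $2$ of a Sylow subgroup of $L$. In $\s M_{12}$ and $\s J_2$ such involutions are $2$-central, and they lift to involutions of $J$. The preimage of the four-group is then a normal subgroup $2^3$ of $P$, a contradiction.
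\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
If $\bG$ is not almost simple, then $K(G)=X(G)$ by Theorem~\ref{thm:red}. Otherwise $G=G_0$ by Bender's theorem, and $K(m.L)=0$ by \cite[Theorem 1.1]{Cr}. (For $3.\s J_3$, that theorem corrects \cite{LM}.) Lemma~\ref{lem:normal} and Proposition~\ref{prop:flat} again give $K(G)=X(G)$.

If $P$ is not semi-dihedral, then $I(G)=\langle\Omega\rangle$ by Proposition~\ref{prop:two} and Theorem~\ref{thm:CT}. If $P$ is semi-dihedral, then $L\cong\s M_{11}$ and $|P|=16$, so $\bG\cong\s M_{11}$. In this case $I(G)=T(P)\cong\Z\oplus\Z/2$ by \cite{CMT2}. The extension splits because $|X(G)|$ is odd.
\end{proof}

\section{The torsion-free part in odd characteristic}\label{sec:free}

Let $p$ be odd. By Theorem~\ref{thm:red} we may assume that $\bG$ is $L$ or $L.2$, with $L$ sporadic simple. If $n_L=1$, then $n_G=1$ and $I(G)=\langle\Omega\rangle=\Lambda_G$. We first treat $G=L$.

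\subsection{Simple groups of $p$-rank at least $3$}

\begin{lemma}
If $L$ has $p$-rank at least $3$, then $n_L=1$ unless $(L,p)$ is $(\s{Co}_1,5)$ or $(\s M,7)$.
\end{lemma}

\begin{proof}
If the rank exceeds $p$, this is \cite[Corollary 2.6]{LM}. For $(\s J_3,3)$, the centre of $P$ is not cyclic. There remain $\s{Ly}$, $\s{HN}$, $\s B$ and $\s M$ with $p=5$.

In the first three cases $P$ is isomorphic to a Sylow subgroup of $\s G_2(5)$, see \cite{PS}. Let $P_1\cong5^{1+4}_+$ and $P_2$ be the unipotent radicals of the two maximal parabolic subgroups. Elements of $P$ outside $P_1\cup P_2$ are regular unipotent, of order $25$ by \cite{Te}. An isolated subgroup would therefore lie in $P_1$ or $P_2$. There is none in $P_1$. One in $P_2$ would equal $Z(P_2)\cong5^2$, which lies in $P_1$.

For $\s M$, the group $P$ has a normal subgroup $P_1\cong5^{1+6}_+$, which contains no isolated subgroup. An element $x\in P\setminus P_1$ of order $5$ has at least two Jordan blocks on $P_1/Z(P_1)$. Hence $|C_{P_1}(x)|\ge25$, and $\langle x,Z(P_1)\rangle$ is not isolated.
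\end{proof}

\begin{prop}\label{prop:rank3}
Let $(G,p)$ be $(\s{Co}_1,5)$ or $(\s M,7)$. Then $n_G=2$, and $\Gamma(G)$ is defined by $a_1\equiv a_2\pmod{p-1}$.
\end{prop}

\begin{proof}
The group $G$ has $p$-rank $3$ and a maximal subgroup $p^2{:}\SL_2(p)$. Its normal subgroup $E\cong p^2$ is self-centralising in $G$, hence isolated, and it is radical. We take $E\le P$, and use also the maximal subgroups
\[
\begin{array}{lll}
\s{Co}_1:& N=5^{1+2}_+{:}\GL_2(5),& N_G(A)=5^3{:}(4\times\fA_5).2,\\[2pt]
\s M:& N=7^{1+4}_+{:}(3\times2.\fS_7),& N_G(V)=7^{2+1+2}{:}\GL_2(7),
\end{array}
\]
where $A\cong5^3$ and $V\cong7^2$ are normal in $P$. In both cases $|N_G(P):P|=(p-1)^2$. Also $X(N)$ has order $p-1$, so it is generated by $\omega$.

\textbf{The number of classes.} Since $C_P(E)=E$, the group $P$ has maximal class, and the $P$-class of any $x\in E\setminus Z$ is $x\Phi(P)$. So the stabiliser of the maximal subgroup $E\Phi(P)$ in $N_G(P)$ is $P\,(N_G(P)\cap N_G(E))$. The order of $N_G(E)\cap N$ has $p'$-part $p-1$. Hence $E\Phi(P)$ has at least $p-1$ conjugates among the $p+1$ maximal subgroups of $P$.

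Two maximal subgroups of $P$ contain no isolated subgroup. For $\s{Co}_1$ they are $A$ and $O_5(N)$, as all subgroups of order $25$ of $O_5(N)$ are $N$-conjugate to $A\cap O_5(N)$. For $\s M$ they are $O_7(N)$ and $C_P(V)$, as $V\le\Phi(P)\le O_7(N)$. Consequently every isolated subgroup of $P$ is conjugate to $E$, and $n_G=2$.

\textbf{The weights.} The stated congruence defines $\Gamma_0(G)$. Consider a system whose weight $a$ vanishes on the non-isolated class. By Proposition~\ref{prop:crit} it suffices to prove that $\chi_Z=1$. As $\chi_Z$ is a power of $\omega$, it suffices to find an element of $\ker\chi_Z$ which acts on $Z$ with order $p-1$.

For $\s M$, the group $O^{7'}(N_G(V))$ induces $\SL_2(7)$ on $V$. So it contains an element of $N$ acting on $Z$ with order $6$. On this element $\chi_Z=\chi_V=1$.

For $\s{Co}_1$, let $Q$ be generated by an element of class $5A$, so that $C_G(Q)=Q\times\s J_2$. Since $A$ is the only abelian maximal subgroup of $P$, we may assume that it is a Sylow subgroup of $C_G(Q)$. The Sylow $5$-normaliser in $\s J_2$ is $5^2{:}D_{12}$, and it follows that $C_G(A)=A$. Thus $\fA_5$ acts on $A$ as $\Omega_3(5)$, and $N_G(A)/A$ is its full normaliser $\F_5^\times\times\SO_3(5)$ in $\GL_3(5)$. The line $Z$ is isotropic.

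The character $\chi_A$ is trivial on $\Omega_3(5)$. It is trivial on $D_{12}\le\s J_2$ as well, because it agrees there with $\chi_Q$. Now $D_{12}$ fixes a generator $v$ of $Q$. The stabiliser of a non-zero isotropic vector has order $20$, so $v$ is anisotropic, and $D_{12}$ is the orthogonal group of $v^\perp$. Its cyclic subgroup of order $6$ lies in $\SO_3(5)$ but not in $\fA_5$. Hence $\chi_A$ is trivial on $\SO_3(5)$. This group contains an element acting on $Z$ with order $4$, and on that element $\chi_Z=\chi_A=1$.
\end{proof}

\subsection{Simple groups of $p$-rank $2$}

By \cite[Proposition 5.1]{LM}, the cases with $n_L\ge2$ are those of Table~\ref{tbl:local}, and $P\cong p^{1+2}_+$ in each of them. By Lemma~\ref{lem:iso}, the non-radical classes correspond to the classes of subgroups $Q$ of order $p$ not conjugate to $Z$. For these we list $O^{p'}(N_L(Q))$. The other classes are radical and are marked ``rad''.

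\begin{table}[htbp]
\caption{Local data for the simple groups of $p$-rank $2$ with $n_L\ge2$}\label{tbl:local}
\[
\begin{array}{|c|c|l|c|l|l|}
\hline
L&p&N&|X(N)|&\text{classes}&(e_c)\\
\hline
\s M_{12}&3&P{:}2^2&4&\text{rad},\ \text{rad},\ 3\times\fA_4&2,2,1\\
\s M_{24}&3&3.\fS_6&2&\text{rad},\ 3\times\s L_3(2)&2,2\\
\s{He}&3&3.\fS_7&2&\text{rad},\ 3\times\s L_3(2)&2,2\\
\Tits&3&P{:}D_8&4&\text{rad},\ \text{rad}&2,2\\
\s{HS}&5&P{:}(8{:}2)&8&5\times\fA_5,\ 5^2&2,1\\
\s{Ru}&5&P{:}(4\wr2)&8&\text{rad},\ 5\times\fA_5&4,2\\
\s{He}&7&P{:}(\fS_3\times3)&6&\text{rad},\ 7\times\s L_3(2),\ 7^2&6,3,1\\
\ON&7&P{:}(D_8\times3)&12&\text{rad},\ \text{rad},\ 7^2&6,6,1\\
\s{Fi}_{24}'&7&P{:}(\fS_3\times6)&12&\text{rad},\ \text{rad},\ 7\times\fA_7&6,6,3\\
\s M&13&P{:}(3\times4.\fS_4)&12&\text{rad},\ 13\times\s L_3(3)&12,3\\
\hline
\end{array}
\]
\end{table}

To obtain $e_c$ in the non-radical case, write $O^{p'}(N_L(Q))=Q\times D$ and $E=Q\times C$ with $C\le D$. Then $R_c=Q\times N_D(C)$. If $N_D(C)$ acts non-trivially on $C$, then $C=Z$, because $N_L(E)$ normalises $Z$. So $e_c=|N_D(C):C_D(C)|$ in all cases. Note that $C_D(C)=C$ throughout the table.

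Whenever $N$ is written as $P{:}H$, the group $H$ acts faithfully on $P/Z$. Then $C_L(E)=E$, so for a radical class $R_c/P$ is cyclic of order $p-1$. Hence Proposition~\ref{prop:crit}(4) applies to all those rows.

\textbf{The groups $\s M_{24}$, $\s{He}$ and $\s M$.} Here $|X(N)|=p-1$ and there is a radical class, so $X(N)=\langle\omega\rangle$. Condition \eqref{eq:crit} can be satisfied if and only if there is an integer $j$ with $a(c)\equiv j\pmod{e_c}$ for all $c$. Thus $\Gamma(L)=\Gamma_0(L)$. This group is defined by $a_1\equiv a_2\pmod2$ for $p=3$, and by $a_1\equiv a_2\pmod3$ for $p=7$ and $p=13$.

\textbf{The groups $\s M_{12}$, $\Tits$, $\s{HS}$ and $\s{Ru}$.} For $\s{HS}$ we have $\Gamma_0(L)=\Z^2$. For the other three groups $K(L)=0$ by \cite{Cr}, and Proposition~\ref{prop:crit}(4) gives index $1$.

\textbf{The groups $\ON$ and $\s{Fi}_{24}'$.} Again $K(L)=0$ by \cite{Cr}, so the indices are $36/12=3$ and $108/12=9$. The Sylow $3$-subgroup of $X(N)$ is $\langle\omega^2\rangle$. Hence \eqref{eq:crit} forces $a(c)\equiv a(c')\pmod3$ whenever $3$ divides both $e_c$ and $e_{c'}$. These congruences define subgroups of index $3$ and $9$ respectively, so they define $\Gamma(L)$.

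\subsection{Automorphisms and covering groups}

Let $G=L.2$ with $n_L\ge2$. The groups $R_c$ are the same as for $L$, but classes may fuse. Non-radical classes do not fuse, as their entries in Table~\ref{tbl:local} are distinct. In each row with two radical classes, the outer automorphism interchanges them \cite{RV}. Restriction to $L$ and Proposition~\ref{prop:crit}(3) give
\[
\Gamma_0(G)\le\Gamma(G)\le\Gamma(L)\cap\Z^{\CC(G)}.
\]
For ${}^2\s F_4(2)$ we get $n_G=1$. For $\s M_{12}.2$, $\s{HS}.2$ and $\ON.2$ we have $n_G=2$, and one of the $e_c$ is $1$, so $\Gamma(G)=\Z^2$. For $\s{He}.2$ we have $\Gamma_0(G)=\Gamma_0(L)=\Gamma(L)$ at both primes. For $\s{Fi}_{24}=\s{Fi}_{24}'.2$ we have $(e_c)=(6,3)$, and both bounds are defined by $a_1\equiv a_2\pmod3$.

Now let $G$ be arbitrary with $\bG=L$ or $L.2$. If $I(\bG)=\Lambda_G$, then $I(G)=\Lambda_G$ by inflation. In the other cases $G=G_0$, by the list recalled in Section~\ref{sec:tors}, so we may replace $G$ by $G^\flat$.

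The groups $\s M_{24}$, $\s{He}$ and $\s M$ have trivial multiplier. The groups $2.\s{Co}_1$ for $p=5$ and $3.\s{Fi}_{24}'$ for $p=7$ have no faithful indecomposable endotrivial module \cite[Lemma 6.2]{LM}. So $I(G)=I(\bG)$ for all these socles.

There remains $G=3.\ON$ with $p=7$. Here $N/P$ is the direct product of $D_8$ and a group of order $9$, so $|X(N)|=36$. For radical $E$, the central extension splits over $O^{7'}(N_L(E))$, which is perfect and has cyclic Sylow $3$-subgroups. So each $R_c$ maps isomorphically onto its counterpart in $L$. Since $K(G)=0$ by \cite{Cr}, Proposition~\ref{prop:crit}(4) gives index $36/36=1$.

By \eqref{eq:I}, this completes the proof of Theorem~\ref{thm:main}(2). \qed

\begin{cor}
For $G=3.\ON$ and $p=7$, the endotrivial modules in the principal block generate a subgroup of index $3$ in $T(G)\cong\Z^3$.
\end{cor}

\begin{proof}
These modules are inflated from $\ON$. Conversely, the principal block is the only $7$-block of $\ON$ of full defect \cite{LM}. Finally $K(G)=0$ and $|I(G):I(\ON)|=3$.
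\end{proof}

\section{The torsion subgroup in odd characteristic}\label{sec:tors}

We prove Theorem~\ref{thm:main}(3). By Theorem~\ref{thm:red} we may again assume that $\bG$ is $L$ or $L.2$.

\textbf{The case $G\ne G_0$.} By \cite[Theorem 7.6.1]{GLS3}, the pair $(L,p)$ is one of
\[
(\s M_{11},3),\quad(\s{McL},5),\quad(\Tits,5),\quad(\s J_4,11),\quad(\s{Fi}_{22},5).
\]
In the first four cases $G_0=O_{p'}(G)N_G(P)$, and Theorem~\ref{thm:red} gives $K(G_0)=X(G_0)$.

In the last case $G_0/O_{5'}(G_0)$ is the group $H=\s O_8^+(2){:}\fS_3$, which has no strongly $5$-embedded subgroup. The group $K(H)\cong K(\s{Fi}_{22})$ has order $2$ by \cite{LM,Cr}, so it equals $X(H)$. The group $\fS_3$ has trivial multiplier, and has no non-trivial fixed point on the multiplier $2^2$ of $\s O_8^+(2)$. Hence $H^2(H,k^\times)=0$, and Proposition~\ref{prop:flat} gives $K(G_0)=X(G_0)$.

\textbf{The case $G=G_0$ and $\bG=L$.} By Proposition~\ref{prop:flat} we have $K(G)/X(G)\cong K(m.L)$. These groups are given by \cite[Theorem 1.1]{Cr}. For $2.\s{Ru}$ with $p=3$, which has no separate row in the arXiv version of Craven's table, we use \cite[\S6.12]{LM}. It is shown there that the faithful module of dimension $28$ generates $K(2.\s{Ru})\cong\Z/4$.

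\textbf{The case $G=G_0$ and $\bG=L.2$.} By Lemma~\ref{lem:normal}, restriction $K(G^\flat)\to K(m.L)$ has kernel $X(G^\flat)$. An invariant indecomposable module extends over a subgroup of index $2$, since $p$ is odd. So the image is the group of fixed points of the outer automorphism $\sigma$. Craven also determines the action of $\sigma$; we give a short derivation of what we need.

The action is trivial if $|K(m.L)|\le2$. This leaves four cases. In the first three we use the modules described in \cite[\S6]{LM} and the character tables in \cite{At}.
\begin{itemize}
\item For $2.\s M_{22}$ and $p=3$, the automorphism fixes the two faithful modules of dimension $10$ and interchanges the two of dimension $154$. The fixed subgroup is therefore $\Z/4$. It meets $K(\s M_{22})$ in $\Z/2$.
\item For $\s{HS}$ and $p=3$, it fixes exactly one of the three modules of dimension $154$.
\item For $\s{He}$ and $p=5$, it interchanges the two modules of dimension $51$.
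\item For $\s{HS}.2$ and $p=5$, we have $N=P{:}(4\wr2)$ and $\Gamma(\s{HS}.2)=\Z^2$. Proposition~\ref{prop:crit}(4) gives $|K(\s{HS}.2)|=4$, so the fixed subgroup has order $2$.
\end{itemize}
This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Summary of results}\label{sec:tables}

In both tables $p$ is odd, and $m=m(G)$ is the integer defined in Section~\ref{sec:red}. For a covering group with centre of order prime to $p$, it is the order of the centre.

\begin{table}[htbp]
\caption{The cases with sporadic socle in which $I(G)\ne\Lambda_G$}\label{tbl:free}
\[
\begin{array}{|l|c|c|l|c|}
\hline
\bG&p&n_G&\text{basis of }I(G)&|\Lambda_G:I(G)|\\
\hline
\s M_{24},\ \s{He},\ \s{He}.2&3&2&(1,1),\ (0,12)&2\\
\s{Co}_1&5&2&(1,1),\ (0,40)&4\\
\s{He},\ \s{He}.2&7&3&(1,1,1),\ (0,42,0),\ (0,0,14)&3\\
\ON\ \ (m=1)&7&3&(1,1,1),\ (0,42,0),\ (0,0,14)&3\\
\s{Fi}_{24}'&7&3&(1,1,1),\ (0,42,0),\ (0,0,42)&9\\
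\s{Fi}_{24}&7&2&(1,1),\ (0,42)&3\\
\s M&7&2&(1,1),\ (0,84)&6\\
\s M&13&2&(1,1),\ (0,78)&3\\
\hline
\end{array}
\]
\end{table}

In Table~\ref{tbl:free} the classes are ordered as in Table~\ref{tbl:local}. When $n_G=2$, the order does not matter. Each basis vector is the type of an indecomposable endotrivial $kG$-module, unique up to $K(G)$, which is a summand of the module induced from the endotrivial $kP$-module of that type. These modules generate a complement to $K(G)$ in $T(G)$.

The other cases with sporadic socle and $n_G\ge2$ all have $I(G)=\Lambda_G$. With $n_G=3$, they are $\bG=\s M_{12}$ for $p=3$, and $\bG=\ON$ with $m=3$ for $p=7$. With $n_G=2$, they are $\s M_{12}.2$ and $\Tits$ for $p=3$, the groups $\s{HS}$, $\s{HS}.2$ and $\s{Ru}$ for $p=5$, and $\ON.2$ for $p=7$.

In the cases of Table~\ref{tbl:tors}, the elements of $K(G)$ are the lifts to $G$ of the projective representations of $\bG$ afforded by $K(G^\flat)$. A dash means that $L$ has no outer automorphism.

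\begin{table}[htbp]
\caption{The group $K(G)/X(G)$ in the exceptional cases}\label{tbl:tors}
\[
\begin{array}{|l|c|c|c|}
\hline
L&p&\bG=L&\bG=L.2\\
\hline
\s M_{22}\ \ (m\text{ odd})&3&(\Z/2)^2&\Z/2\\
\s M_{22}\ \ (m\text{ even})&3&\Z/2\oplus\Z/4&\Z/4\\
\s M_{23}&3&\Z/2&-\\
\s J_2,\ \s J_3&3&\Z/2&\Z/2\\
\s{HS}&3&(\Z/2)^2&\Z/2\\
\s{Ru}\ \ (m=1)&3&\Z/2&-\\
\s{Ru}\ \ (m=2)&3&\Z/4&-\\
\s J_2,\ \s{Suz}&5&\Z/2&\Z/2\\
\s{HS}&5&\Z/4&\Z/2\\
\s{He}&5&\Z/3&0\\
\s{Co}_3&5&\Z/4&-\\
\s{Co}_2,\ \s{Fi}_{23}&5&\Z/2&-\\
\s{Th},\ \s B&7&\Z/2&-\\
\hline
\end{array}
\]
\end{table}

\begin{thebibliography}{CMT3}

\bibitem[At]{At} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker, R. A. Wilson, \emph{Atlas of finite groups}, Oxford University Press, 1985.

\bibitem[Ba]{Ba} P. Balmer, Stacks of group representations, \emph{J. Eur. Math. Soc.} 17 (2015); arXiv:1302.6290.

\bibitem[BGH]{BGH} T. Barthel, J. Grodal, J. Hunt, work on torsion-free endotrivial modules announced in \cite{Gr}; see also J. Hunt, PhD thesis, University of Copenhagen.

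\bibitem[CMT1]{CMT1} J. F. Carlson, N. Mazza, J. Th\'evenaz, Endotrivial modules for $p$-solvable groups, \emph{Trans. Amer. Math. Soc.} 363 (2011).

\bibitem[CMT2]{CMT2} J. F. Carlson, N. Mazza, J. Th\'evenaz, Endotrivial modules over groups with quaternion or semi-dihedral Sylow $2$-subgroup, \emph{J. Eur. Math. Soc.} 15 (2013).

\bibitem[CMT3]{CMT3} J. F. Carlson, N. Mazza, J. Th\'evenaz, Torsion-free endotrivial modules, \emph{J. Algebra} 398 (2014).

\bibitem[Cr]{Cr} D. A. Craven, Trivial-source endotrivial modules for sporadic groups, \emph{Beitr. Algebra Geom.} 62 (2021); arXiv:2006.02740.

\bibitem[CT]{CT} J. F. Carlson, J. Th\'evenaz, The classification of endo-trivial modules, \emph{Invent. Math.} 158 (2004); The classification of torsion endo-trivial modules, \emph{Ann. of Math.} 162 (2005).

\bibitem[GLS]{GLS3} D. Gorenstein, R. Lyons, R. Solomon, \emph{The classification of the finite simple groups, Number 3}, Amer. Math. Soc., 1998.

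\bibitem[Gr]{Gr} J. Grodal, Endotrivial modules for finite groups via homotopy theory, \emph{J. Amer. Math. Soc.} 36 (2023).

\bibitem[LM]{LM} C. Lassueur, N. Mazza, Endotrivial modules for the sporadic simple groups and their covers, \emph{J. Pure Appl. Algebra} 219 (2015); arXiv:1502.05896.

\bibitem[LT]{LT} C. Lassueur, J. Th\'evenaz, Endotrivial modules: a reduction to $p'$-central extensions, \emph{Pacific J. Math.} 287 (2017).

\bibitem[MT]{MT} N. Mazza, J. Th\'evenaz, Endotrivial modules in the cyclic case, \emph{Arch. Math.} 89 (2007).

\bibitem[MW]{MW} A. R. MacWilliams, On $2$-groups with no normal abelian subgroups of rank $3$, and their occurrence as Sylow $2$-subgroups of finite simple groups, \emph{Trans. Amer. Math. Soc.} 150 (1970).

\bibitem[NR]{NR} G. Navarro, G. R. Robinson, On endo-trivial modules for $p$-solvable groups, \emph{Math. Z.} 270 (2012).

\bibitem[PS]{PS} C. Parker, J. Semeraro, Fusion systems over a Sylow $p$-subgroup of $\mathrm G_2(p)$, \emph{Math. Z.} 289 (2018).

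\bibitem[Ro]{Ro} G. R. Robinson, On simple endotrivial modules, \emph{Bull. Lond. Math. Soc.} 43 (2011).

\bibitem[RV]{RV} A. Ruiz, A. Viruel, The classification of $p$-local finite groups over the extraspecial group of order $p^3$ and exponent $p$, \emph{Math. Z.} 248 (2004).

\bibitem[Sy]{Sy} P. Symonds, The orbit space of the $p$-subgroup complex is contractible, \emph{Comment. Math. Helv.} 73 (1998).

\bibitem[Te]{Te} D. M. Testerman, $A_1$-type overgroups of elements of order $p$ in semisimple algebraic groups and the associated finite groups, \emph{J. Algebra} 177 (1995).

\bibitem[TW]{TW} J. Th\'evenaz, P. J. Webb, Homotopy equivalence of posets with a group action, \emph{J. Combin. Theory Ser. A} 56 (1991).

\bibitem[Wi]{Wi} R. A. Wilson, \emph{The finite simple groups}, Graduate Texts in Mathematics 251, Springer, 2009.

\end{thebibliography}

\end{document}
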